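\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\bC}{\mathbb C}\nc{\bZ}{\mathbb Z}\nc{\bX}{\mathbb X}\nc{\bY}{\mathbb Y}
\nc{\bB}{\mathbb B}\nc{\bL}{\mathbb L}\nc{\Gm}{\mathbb G_m}\nc{\bG}{\mathbf G}
\nc{\cA}{\mathcal A}\nc{\cB}{\mathcal B}\nc{\cE}{\mathcal E}\nc{\cF}{\mathcal F}
\nc{\cG}{\mathcal G}\nc{\cH}{\mathcal H}\nc{\cK}{\mathcal K}\nc{\cM}{\mathcal M}
\nc{\cN}{\mathcal N}\nc{\cO}{\mathcal O}\nc{\cP}{\mathcal P}\nc{\cW}{\mathcal W}
\nc{\g}{\mathfrak g}\nc{\gl}{\mathfrak{gl}}
\nc{\uk}{{\underline k}}\nc{\ul}{{\underline l}}
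\nc{\tN}{\widetilde{\mathcal N}}\nc{\Gr}{\mathrm{Gr}}\nc{\tGr}{\widetilde{\mathrm{Gr}}}
\nc{\St}{\mathrm{St}}\nc{\Fl}{\mathrm{Fl}}\nc{\GL}{\mathrm{GL}}\nc{\IC}{\mathrm{IC}}
\nc{\Hom}{\operatorname{Hom}}\nc{\End}{\operatorname{End}}\nc{\Ext}{\operatorname{Ext}}
\nc{\cHom}{\mathcal H\mathit{om}}\nc{\op}{\mathrm{op}}\nc{\id}{\mathrm{id}}
\nc{\asph}{\mathrm{asph}}\nc{\RG}{R\Gamma}

\title[Perversely-exotic bases in type A]{Perversely-exotic bases for affine Schubert varieties in type A: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dumanski and Krylov identified the perversely-exotic basis in the equivariant K-theory of a convolution variety for $\GL_n$, and of its Steinberg version, with the Kazhdan--Lusztig basis of a parabolic cell quotient. We deduce their theorem from earlier results on Springer resolutions by three direct arguments. The proof needs no parabolic coherent-constructible equivalence, no Mirkovi\'c--Vybornov slices, and no comparison of quantizations in positive characteristic.
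\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bases of simple objects}
A bounded t-structure whose heart has finite length gives a basis of the Grothendieck group. For equivariant coherent sheaves on the Springer resolution, Bezrukavnikov and Mirkovi\'c \cite{BM13} obtained such a t-structure in two steps. A tilting bundle turns sheaves into modules over a sheaf of algebras on the nilpotent cone, and these modules carry the perverse coherent t-structure of \cite{AB10}. The result is called the \emph{perversely-exotic} t-structure. Its simple objects give the Kazhdan--Lusztig basis of the anti-spherical module. On the Steinberg variety they give that of the affine Hecke algebra \cite{Bez16}.

Dumanski and Krylov \cite{DK26} carried this picture over to resolutions of affine Schubert varieties for $\GL_n$. We give a shorter proof of their main theorem.

\subsection{The main result}
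Let $\uk=(k_1,\dots,k_m)$ be a composition of $N$ with parts at most $n$, and put $L_0=\bC[z]^n$. The convolution variety for the coweights $\omega_{k_1},\dots,\omega_{k_m}$ is
\[
\tGr^\uk=\{L_0\supset L_1\supset\dots\supset L_m \mid \dim L_{i-1}/L_i=k_i,\ zL_{i-1}\subset L_i\}.
\]
It maps to the affine Grassmannian $\Gr$ by $L_\bullet\mapsto L_m$, equivariantly for $\bG=\GL_n[[z]]\rtimes\Gm$. Let $\ul$ be a second such composition of $N$. Tilting bundles that come from $\GL_N$ define perversely-exotic bases in the $\bG$-equivariant K-groups of $\tGr^\uk$ and $\tGr^\uk\times_\Gr\tGr^\ul$. We recall the construction in Section~\ref{ss:tilting}.

For $d\ge0$ let ${}'\uk=(n,\dots,n,k_1,\dots,k_m)$, with $d$ new parts. The affine Hecke algebra of $\GL_{N+dn}$ and its anti-spherical module have parabolic versions ${}^{'\uk}\cH^{'\ul}$ and ${}^{'\uk}\cH^\asph$ (Section~\ref{ss:KL}). Each element of their Kazhdan--Lusztig bases lies in a two-sided cell, and so determines a nilpotent orbit. The subscript $\le n$ denotes the quotient by those elements whose orbit has more than $n$ Jordan blocks.

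\begin{thm}[{\cite[Theorem 1.1]{DK26}}]\label{thm:main}
For every $d\ge0$ there are explicit $\bZ[v^{\pm1}]$-linear maps
\[
\Phi_d\colon{}^{'\uk}\cH^{'\ul}_{\le n}\to K^\bG(\tGr^\uk\times_\Gr\tGr^\ul),\qquad
\Phi_d\colon{}^{'\uk}\cH^\asph_{\le n}\to K^\bG(\tGr^\uk),
\]
compatible with products and module structures, such that:
\begin{enumerate}[(a)]
\item they are injective for $d=0$ and bijective for $d>0$;
\item they take the Kazhdan--Lusztig basis into the perversely-exotic basis.
\end{enumerate}
\end{thm}

\subsection{Outline of the proof and earlier work}
We quote the following about Springer resolutions: the braid group action and the tilting bundles of \cite{BR12,BM13}, and Bezrukavnikov's description of the simple objects for \emph{full} flags. These results are deep, and \cite{DK26} rests on them as well. We use only their statements, and we use no result of \cite{DK26}. The definitions, the idea of adding parts equal to $n$, and the division into three steps are taken from that paper.

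\subsubsection{From full to partial flags}
In \cite{DK26} this step uses the parabolic coherent-constructible equivalence of Chen and Dhillon \cite{CD23}. We show directly that each parabolic noncommutative resolution is the quotient of the full one by a sum of ideals attached to simple roots (Proposition~\ref{prop:quot}). This reduces the identification of bases to rank one. The closest earlier results are \cite[Theorem 4.2]{BM13}, which gives preservation of non-equivariant simple objects under a hypothesis that holds in type A, and \cite[Section 6]{BL23}. See also \cite{ACR18}.

\subsubsection{From nilpotent operators to lattices}
The correspondence between them goes back to Lusztig \cite{Lus81}; see also \cite{CK18a}. Finkelberg and Fujita \cite{FF21} used it to pull back perverse coherent sheaves. In \cite{DK26} its smoothness and the tilting property are proved with Mirkovi\'c--Vybornov slices. We read both off the classical description of the Quot scheme by matrices. Part (a) of the theorem then follows from the behaviour of simple objects, with no separate K-theoretic argument.

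\subsubsection{Independence of $d$}
The variety $\tGr^\uk\cong\tGr^{(n,\uk)}$ receives one tilting bundle from $\GL_N$ and another from $\GL_{N+n}$. In \cite[Section 4.5]{DK26} they are compared through Hamiltonian reduction, $\cW$-algebras and quantization in positive characteristic. We check instead that the second bundle satisfies the two axioms which characterize the first (Theorem~\ref{thm:shift}).

For $n=2$, Anno and Nandakumar \cite{Ann08,AN16} proved the related t-exactness of cup functors in the setting of affine tangles. Cautis and Koppensteiner \cite{CK20} built t-structures on $\tGr^\uk$ from quantum affine actions. We need neither structure, for the following reason. The $N$-th power of the rotation in the affine braid group is locally trivial over the base. So the rotation is t-exact as soon as its inverse is right t-exact, and that can be seen from a braid word.

\subsection{Conventions and organization}
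We work over $\bC$; see Remark~\ref{rem:p} for positive characteristic. Functors between derived categories are derived, and $D(Y)=D^b\mathrm{Coh}(Y)$. The $\Gm$-actions are normalized so that linear functions on $\gl_N$ have degree $2$; loop rotation is doubled accordingly. The grading shift is $\langle1\rangle$, and $v$ acts on K-groups as $\langle1\rangle[1]$. Simple objects come in families $\{P\langle j\rangle\}_{j\in\bZ}$, and the bases they form are understood up to these shifts.

Section~\ref{s:springer} treats parabolic Steinberg varieties, and Section~\ref{s:lusztig} the Lusztig correspondence. Section~\ref{s:main} contains the comparison of tilting bundles, the proof of Theorem~\ref{thm:main}, and its consequence for quantum groups.

\section{Sheaves on parabolic Steinberg varieties}\label{s:springer}

\subsection{Perverse coherent modules}
Let a connected linear algebraic group $H$ act on a variety $X$ with finitely many orbits. Suppose that $p(O)=(c-\dim O)/2$ is an integer for every orbit $O$, where $c$ is fixed. Let $R$ be an equivariant sheaf of dg $\cO_X$-algebras in degrees $\le0$ with coherent total cohomology. Write $D^H(R)$ for the derived category of equivariant dg-modules with coherent total cohomology. At the generic point $\eta$ of $O$, consider the following conditions on stalks and local cohomology:
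\begin{equation}\label{eq:perv}
H^j(\cF_\eta)=0\ \text{ for } j>p(O),\qquad H^j_\eta(\cF_\eta)=0\ \text{ for } j<p(O).
\end{equation}
They hold \emph{strictly} if both groups also vanish for $j=p(O)$. The next lemma adapts \cite{AB10} to modules; compare \cite[Theorem 2.1]{DK26}, whose use of \cite{Pol07} we follow.

\begin{lem}\label{lem:IC}
Conditions \eqref{eq:perv}, imposed for all $O$, define a bounded t-structure on $D^H(R)$ whose heart has finite length. Its simple objects $\IC(O,V)$ are indexed by an orbit $O=Hx$ and a simple $H_x$-equivariant module $V$ over the fibre $H^0(R)|_x$. The object $\IC(O,V)$ is characterized by two properties:
\begin{enumerate}[(i)]
\item off $\partial O=\overline O\smallsetminus O$, it is the bundle on $O$ with fibre $V$, placed in degree $p(O)$;
\item on $\partial O$, it satisfies \eqref{eq:perv} strictly.
\end{enumerate}
\end{lem}

\begin{proof}
For $R=\cO_X$, any integer function $p'$ with $0\le p'(O_1)-p'(O_2)\le\dim O_2-\dim O_1$ for $O_1\subset\overline O_2$ defines a bounded t-structure in this way, and for $p'=p$ the heart has finite length \cite{AB10}. These t-structures extend to bounded above complexes. The functor $R\otimes_{\cO_X}-$ preserves the first condition in \eqref{eq:perv}, so it is right t-exact. A t-structure for which this functor is right t-exact lifts to $R$-modules, with t-exact forgetful functor \cite[Theorem 2.1.2]{Pol07}. The forgetful functor is conservative, so finite length is inherited.

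Given $(O,V)$, let $p^\pm$ equal $p\pm1$ on $\partial O$ and $p$ elsewhere. Both satisfy the inequalities above. Extend the bundle with fibre $V$ to a coherent equivariant $H^0(R)$-module $\widetilde V$ on $\overline O$, and form
\[
\tau^{p^+}_{\ge0}\,\tau^{p^-}_{\le0}\bigl(\widetilde V[-p(O)]\bigr).
\]
This object satisfies (i). Since $D^{p^+,\le-2}\subset D^{p^-,\le0}$, it lies in $D^{p^-,\le0}\cap D^{p^+,\ge0}$, which gives (ii).

An object with (i) and (ii) is simple off $\partial O$ and has no nonzero subobject or quotient supported on $\partial O$. Hence it is simple. By induction on supports, the objects just constructed span the Grothendieck group. So there are no other simple objects, and uniqueness follows as well.
\end{proof}

\begin{cor}\label{cor:res}
Let $R\to R'$ be surjective on $H^0$. Restriction of scalars identifies the simple objects over $R'$ with those $\IC(O,V)$ over $R$ for which $V$ is killed by $\ker(H^0R\to H^0R')$. In particular, the Grothendieck group and its basis depend only on $H^0(R)$.
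\end{cor}

\begin{proof}
Restriction preserves (i) and (ii). For the last claim take $R'=H^0(R)$.
\end{proof}

Conditions \eqref{eq:perv} are also unchanged by pushing forward along a closed embedding.

\subsection{Full flags}
Let $G=\GL_N$, with Lie algebra $\g$ and nilpotent cone $\cN$, and put $\dot G=G\times\Gm$. Let $\cB$ be the variety of flags $\bC^N=F_0\supset\dots\supset F_N=0$, and let $\tN=\{(x,F_\bullet)\mid xF_{j-1}\subset F_j\}$. For $\nu\in\bZ^N$ put $\cO(\nu)=\bigotimes_j(F_{j-1}/F_j)^{\nu_j}$.

We recall some standard facts about the braid group $\bB$ of $\widehat W=S_N\ltimes\bZ^N$. It is generated by $T_1,\dots,T_{N-1}$ and a lattice $\{\theta_\nu\}$, whose basis elements satisfy $\theta_j=T_j\theta_{j+1}T_j$. The \emph{rotation}
\begin{equation}\label{eq:rot}
\sigma_N=T_1\cdots T_{N-1}\theta_N\qquad\text{satisfies}\qquad\sigma_N^N=\theta_1\cdots\theta_N
\end{equation}
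and generates the subgroup of length zero. The \emph{positive} monoid $\bB^+$, generated by all $T_w$ with $w\in\widehat W$, is therefore generated by $T_1,\dots,T_{N-1}$ and $\sigma_N^{\pm1}$. If $\nu_1\ge\dots\ge\nu_N$, then $\theta_\nu=T_{t_\nu}$ for the translation $t_\nu$, and $t_\nu s_j<t_\nu$ whenever $\nu_j>\nu_{j+1}$.

Call an affine variety $S$ over $\g$ \emph{transversal} if $G\times S\to\g$ is smooth. Such an $S$ is an exact base change in the sense of \cite[1.3]{BM13}. Put $\tN_S=\tN\times_\g S$.

\begin{thm}[{\cite{Ric08,BR12}, \cite[1.3, 1.5, 1.8]{BM13}}]\label{thm:BM}
Let $S$ be transversal.
\begin{enumerate}[(a)]
\item The group $\bB$ acts weakly on $D(\tN_S)$. The element $\theta_\nu$ acts by $-\otimes\cO(\nu)$. The kernel of $T_i$ is $\cO_{\Sigma_i}$, where $\Sigma_i\subset\tN_S\times_S\tN_S$ is the reduced subvariety on which the two flags differ at most in $F_i$.
\item There is a unique bounded t-structure on $D(\tN_S)$ for which $\RG$ is t-exact and every element of $\bB^+$ is right t-exact. It is called exotic.
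\item There is a $\dot G$-equivariant vector bundle $\cE$ on $\tN$, independent of $S$, whose pullback to $\tN_S$ is a tilting generator and a projective generator of the exotic heart.
\end{enumerate}
\end{thm}

For $N=2$ one can take $\cE=\cO\oplus\cO(1,0)$. Put $A=\End(\cE)^\op$ and $\St=\tN\times^\bL_\g\tN$. The bundle $\cE\boxtimes\cE^*$ is a generator on $\St$, because generators pull back to generators along affine maps. With the K\"unneth formula this gives
\begin{equation}\label{eq:equiv}
D^{\dot G}(\tN)\cong D^{\dot G}(A),\qquad D^{\dot G}(\St)\cong D^{\dot G}(A\otimes^\bL_{\cO(\g)}A^\op).
\end{equation}
A kernel $\cF$ goes to the bimodule $R\Hom(\cE,\cF*\cE)$, and convolution becomes $\otimes^\bL_A$. We regard the last algebra as a sheaf on $\cN$ through its first factor. Lemma~\ref{lem:IC} with $c=\dim\tN$ defines the perversely-exotic t-structures.

Let $\cH$ be the quotient of $\bZ[v^{\pm1}]\bB$ by the relations $(T_i-v)(T_i+v^{-1})=0$. Let $\{C_w\}$ be its Kazhdan--Lusztig basis, so that $C_{s_i}=T_i+v^{-1}$. The anti-spherical module is $\cH^\asph=\cH/\sum_{i=1}^{N-1}\cH C_{s_i}$. Its Kazhdan--Lusztig basis consists of the images of the $C_w$ with $w$ shortest in $wS_N$. There are isomorphisms \cite{KL87,CG97,Ric08}
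\[
\cH\cong K^{\dot G}(\St),\qquad \cH^\asph\cong K^{\dot G}(\tN).
\]
The first sends $\theta_\nu$ to $[\cO_\Delta(\nu)]$ and $T_i$ to $[\cO_{\Sigma_i}\langle-1\rangle]$; we use this graded lift of $T_i$. The second is the module map sending $1$ to $[\cO]$. Let $O_w$ be the nilpotent orbit that Lusztig attaches to the two-sided cell of $w$.

\begin{thm}[Bezrukavnikov]\label{thm:Bez}
In both cases, each Kazhdan--Lusztig basis element $C_w$ is the class of a simple perversely-exotic object $\IC(O_w,V_w)$. Up to grading shift, each simple object occurs exactly once.
\end{thm}

For $\St$ this is the Grothendieck group form of \cite[Section 11]{Bez16}. The equivalence of that paper matches the t-structures (Theorem 54), matches cells with supports (Theorem 55), and matches Frobenius with dilation (Section 11.1). So the grading records weights, and the classes are those computed in \cite{KL80}. For $\tN$ see \cite{AB09,Bez09} and \cite[Theorem 6.2.1]{BM13}.

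\subsection{Partial flags}
Let $\uk$ be any composition of $N$. It determines a partial flag variety $\cP_\uk$ with cotangent bundle $\tN_\uk\subset\g\times\cP_\uk$. It also determines a Young subgroup $W_\uk=\langle s_i\mid i\in J_\uk\rangle$, with longest element $w_\uk$ of length $r_\uk$. A subscript $i$ stands for the composition with $J_\uk=\{i\}$. Put
\[
\rho_\uk=(k_1-1,\dots,1,0,\ k_2-1,\dots,1,0,\ \dots),\qquad
\tN_\uk\xleftarrow{\ q\ }Z_\uk=\tN_\uk\times_{\cP_\uk}\cB\xrightarrow{\ e\ }\tN.
\]
The relative canonical bundle of $q$ is $\cO(w_\uk\rho_\uk-\rho_\uk)$. So the first of the following functors is left adjoint to the second:
\[
\pi_{\uk\star}\cG=q_*e^*\bigl(\cG\otimes\cO(-\rho_\uk)\bigr),\qquad
\pi_\uk^\star\cF=e_*q^*\cF\otimes\cO(w_\uk\rho_\uk)[r_\uk].
\]
The weight $\rho_\uk$ is an integral substitute for the half-sum of positive roots of the Levi subgroup. Another choice would twist the bundles, bases and maps below by one and the same line bundle.

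The only fact that we quote about partial flags is the one needed to define the t-structures: \emph{$\cE_\uk=\pi_{\uk\star}\cE$ is a vector bundle and a tilting generator on $\tN_\uk$} \cite[Theorem 4.2]{BM13}. Put
\[
A_\uk=\End(\cE_\uk)^\op,\qquad \St_{\uk,\ul}=\tN_\uk\times^\bL_\g\tN_\ul,\qquad R_{\uk,\ul}=A_\uk\otimes^\bL_{\cO(\g)}A_\ul^\op.
\]
As in \eqref{eq:equiv}, sheaves on $\tN_\uk$ and $\St_{\uk,\ul}$ become modules over $A_\uk$ and $R_{\uk,\ul}$. We give them the t-structures of Lemma~\ref{lem:IC} with $c=\dim\tN_\uk$. By adjunction, $\pi^\star_\uk$ is restriction of scalars along the homomorphism $A\to A_\uk$ induced by $\pi_{\uk\star}$.

We need two standard computations. Both concern kernels, so they remain valid after transversal base change, with the grading forgotten.

\begin{lem}\label{lem:kernels}
\leavevmode
\begin{enumerate}[(a)]
\item The fibre of the counit $\pi_{\uk\star}\pi_\uk^\star\to\id$ is an iterated extension of the functors $[2\ell(w)]\langle2\ell(w)\rangle$, one for each $w\in W_\uk\smallsetminus\{1\}$.
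\item The unit fits into a triangle $T_i\langle1\rangle\to\id\to\pi_i^\star\pi_{i\star}$. Hence
\[
[\pi_i^\star\pi_{i\star}]=vC_{s_i},\qquad T_i\pi_i^\star\cF\cong\pi_i^\star\cF[1]\langle1\rangle.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $\pi_{\uk\star}\pi_\uk^\star=q_*e^*e_*q^!$. The conormal bundle of $e$ is $\mathcal T_q\langle2\rangle$, where $\mathcal T_q$ is the relative tangent bundle. So $e^*e_*$ is filtered with pieces $-\otimes\Lambda^j\mathcal T_q[j]\langle2j\rangle$. With $r=r_\uk$, the $j$-th piece of $\pi_{\uk\star}\pi_\uk^\star$ is tensor product with $q_*\Omega_q^{r-j}[r+j]\langle2j\rangle$. The fibres of $q$ are flag varieties, so $q_*\Omega_q^{r-j}$ is a trivial bundle in degree $r-j$, spanned by Chern classes. Its rank is $\#\{w\in W_\uk\mid\ell(w)=j\}$. The piece $j=0$ gives the counit.

(b) The variety $\Sigma_i$ is the union of the diagonal and $Z_i\times_{\tN_i}Z_i$, which meet along $Z_i$. So the kernel of $\cO_{\Sigma_i}\to\cO_\Delta$ is the ideal of the diagonal in $Z_i\times_{\tN_i}Z_i$. This ideal is $\cO(s_i\rho_i)\boxtimes\cO(-\rho_i)$, the integral kernel of $\pi_i^\star\pi_{i\star}[-1]$. The connecting map is nonzero and equivariant. By adjunction, equivariant maps of kernels $\id\to\pi_i^\star\pi_{i\star}$ are invariant functions on $Z_i$, that is, scalars. So it is a nonzero multiple of the unit.

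The first formula follows. For the second, the unit on $\pi_i^\star\cF$ is split by the counit, so by (a) its cone is $\pi_i^\star\cF[2]\langle2\rangle$.
\end{proof}

\begin{prop}\label{prop:quot}
Let $I_i=\ker(A\to A_i)$. Then $A\to A_\uk$ is surjective, with kernel $\sum_{i\in J_\uk}I_i$.
\end{prop}

\begin{proof}
We work non-equivariantly, with the exotic t-structure. Let $\cK_\uk\subset D(\tN)$ be the triangulated subcategory generated by the image of $\pi^\star_\uk$. Let $\cW_\uk\subset A\text{-mod}$ be the essential image of $A_\uk\text{-mod}$.

\emph{Step 1: $\cK_\uk=\bigcap_{i\in J_\uk}\cK_i$.} Regard sheaves on $\tN$ as sheaves on $\g\times\cB$, and let $a_\uk\colon\g\times\cB\to\g\times\cP_\uk$ be the projection. It suffices to show that $\cF\in\cK_\uk$ if and only if $a_{i*}\cF=0$ for all $i\in J_\uk$. The condition is necessary, because $\cO(w_\uk\rho_\uk)$ has degree $-1$ on the fibres of these $\mathbb P^1$-bundles.

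Conversely, suppose that it holds. As the fibres are curves, it holds for each cohomology sheaf, so we may assume that $\cF$ is a sheaf. Put $\cG=\cF\otimes\cO(-w_\uk\rho_\uk)$. The projective bundle theorem gives $a_i^*a_{i*}\cG\cong\cG$ for $i\in J_\uk$. The composite of the functors $a_i^*a_{i*}$ along a reduced word for $w_\uk$ is $a_\uk^*a_{\uk*}$, since the Bott--Samelson map to $\cB\times_{\cP_\uk}\cB$ is a proper birational map of smooth varieties. Thus $\cG\cong a_\uk^*\cM$, and $\cM$ is a sheaf by faithful flatness.

The preimage of the scheme-theoretic support of $\cM$ lies in $\tN$. Locally on $\cP_\uk$, choose two opposite refinements of the partial flag. The linear equations of $\tN$ for these two full flags cut out $\tN_\uk$. So $\cM$ is a sheaf on $\tN_\uk$, and $\cF\cong\pi^\star_\uk\cM[-r_\uk]$.

\emph{Step 2: $\cW_\uk=\cK_\uk\cap A\text{-mod}$.} Let $M,M'$ be $A_\uk$-modules. By Lemma~\ref{lem:kernels}(a), the fibre of $\pi_{\uk\star}\pi_\uk^\star M\to M$ lies in degrees $\le-2$. Hence $\pi^\star_\uk$ is bijective on $\Hom(M,M')$ and on $\Ext^1(M,M')$. It is also exact, so $\cW_\uk$ is closed under kernels, cokernels and extensions. The complexes with cohomology in $\cW_\uk$ therefore form a triangulated subcategory. It contains $\cK_\uk$, which proves the claim.

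\emph{Step 3.} Since $T_i$ is right t-exact and $\cE$ is projective, $\Hom(\cE,T_i\cE[1])=0$. By Lemma~\ref{lem:kernels}(b), the map $A\to A_i$ is then surjective. So $\cW_i$ consists of the modules killed by $I_i$. By Steps 1 and 2, $\cW_\uk=\bigcap_{i\in J_\uk}\cW_i$ consists of the modules killed by $I=\sum_{i\in J_\uk}I_i$. Thus $A\to A_\uk$ factors through $A/I$, and restriction along $A/I\to A_\uk$ is an equivalence of module categories. This forces $A/I\cong A_\uk$.
\end{proof}

\subsection{Parabolic Kazhdan--Lusztig bases}\label{ss:KL}
In $\cH$ and in $\cH^\asph$, a basis element satisfies
\begin{equation}\label{eq:descent}
C_{s_i}C_w=(v+v^{-1})C_w\iff s_iw<w.
\end{equation}
In $\cH$ the same holds on the right. The parabolic space ${}^\uk\cH^\ul=C_{w_\uk}\cH\cap\cH C_{w_\ul}$ has as its Kazhdan--Lusztig basis the $C_w$ with $s_iw<w$ for $i\in J_\uk$ and $ws_j<w$ for $j\in J_\ul$. Similarly, the basis of ${}^\uk\cH^\asph=C_{w_\uk}\cH^\asph$ is cut out by the first of these conditions. For $h\in{}^\uk\cH^\ul$ and $h'$ in a parabolic space with left index $\ul$, the product is the one of the affine Schur algebra:
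\[
h\circ h'=hh'/\gamma_\ul,\qquad\gamma_\ul=\textstyle\sum_{w\in W_\ul}v^{2\ell(w)-r_\ul}.
\]
Define $\beta\colon K^{\dot G}(\St_{\uk,\ul})\to\cH$ and $\beta\colon K^{\dot G}(\tN_\uk)\to\cH^\asph$ by
\[
\beta[\cF]=v^{-r_\uk}[\pi^\star_\uk\circ\cF\circ\pi_{\ul\star}],\qquad\beta[\cF]=v^{-r_\uk}[\pi^\star_\uk\cF].
\]
For example, by the Koszul resolution, the second map sends the homogeneous bundle with character $\chi$ to $\theta_{\rho_\uk}\prod_\alpha(v-v^{-1}\theta_{-\alpha})\,\chi$. Here $\alpha$ runs over the positive roots of the Levi subgroup.

\begin{prop}\label{prop:KL}
The maps $\beta$ are isomorphisms onto ${}^\uk\cH^\ul$ and ${}^\uk\cH^\asph$, and they take convolution to $\circ$. Each $\beta^{-1}(C_w)$ is the class of a simple object with support $\overline{O}_w$. Up to grading shift, each simple object occurs exactly once.
\end{prop}

\begin{proof}
The map $\beta$ is induced by restriction of scalars followed by $[-r_\uk]\langle-r_\uk\rangle$. The homological shift accounts for the change of $c$, as $\dim\tN-\dim\tN_\uk=2r_\uk$. By Proposition~\ref{prop:quot}, Corollary~\ref{cor:res} and Theorem~\ref{thm:Bez}, $\beta$ matches the simple objects on $\St_{\uk,\ul}$, up to shift, with the $C_w$ such that
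\[
I_iV_w=0\ \text{ for } i\in J_\uk,\qquad V_wI_j=0\ \text{ for } j\in J_\ul.
\]
It preserves supports.

We claim that $I_iV_w=0$ if and only if $s_iw<w$. By what was just said, the image of $K^{\dot G}(\St_{i,(1^N)})$ is spanned by the $C_w$ with $I_iV_w=0$. By Lemma~\ref{lem:kernels}, this image contains $C_{s_i}\cH$, and $C_{s_i}$ acts on it by $v+v^{-1}$. So the claim follows from \eqref{eq:descent}. The same argument applies on the right, and to $\tN_\uk$.

Finally, Lemma~\ref{lem:kernels}(a) gives $[\pi_{\ul\star}\pi_\ul^\star]=v^{r_\ul}\gamma_\ul$. Hence $\beta[\cF]\,\beta[\cG]=\gamma_\ul\,\beta[\cF*\cG]$.
\end{proof}

\section{The Lusztig correspondence}\label{s:lusztig}

Let $\bX_N$ be the Quot scheme of $\bC[z]$-submodules $L\subset L_0$ of codimension $N$. Let $\bY_N\to\bX_N$ be the $G$-torsor of bases of $L_0/L$. A point of $\bY_N$, over any base, is an operator $x$ on $\bC^N$ together with a linear map $u\colon\bC^n\to\bC^N$ whose image generates $\bC^N$ under $x$. Thus
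\begin{equation}\label{eq:open}
\bY_N\ \text{ is an open subset of }\ \g\times\Hom(\bC^n,\bC^N).
\end{equation}
In particular, the map $\bX_N\to\g/G$ given by the action of $z$ on $L_0/L$ is smooth.

Let $X_N\subset\bX_N$ be the preimage of $\cN/G$. It is the Schubert variety $\overline\Gr{}^{N\omega_1}$. The group $\bG$ acts on $X_N$ and on the bundle $L_0/L$, rescaling $z$. So we obtain a smooth map
\[
f\colon X_N/\bG\to\cN/\dot G.
\]
As usual, $\bG$ is replaced by $\GL_n(\bC[z]/z^a)\rtimes\Gm$ with $a\gg0$. Chains of lattices ending in $L$ are flags in $L_0/L$. Therefore $\tGr^\uk$ and $\St^{\uk,\ul}=\tGr^\uk\times^\bL_{\bX_N}\tGr^\ul$ are the base changes of $\tN_\uk/G$ and $\St_{\uk,\ul}/G$ along $X_N\to\cN/G$. We write $f^*$ for all the resulting pullbacks.

\begin{lem}\label{lem:orbits}
Let $O=Gx$ be a nilpotent orbit with $b$ Jordan blocks. If $b>n$, its preimage in $X_N$ is empty. If $b\le n$, its preimage is a single orbit $O'=\bG L$, and the map of stabilizers $\bG_L\to\dot G_x$ is surjective. If $b=n$, the kernel of this map is unipotent.
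\end{lem}

\begin{proof}
Let $Q$ be $\bC^N$ with $z$ acting by $x$. The fibre of $\bY_N$ over $x$ is the set of surjections $u\colon\bC[[z]]^n\to Q$. It is nonempty exactly when $b\le n$. Each surjection is the direct sum of a projective cover and a zero map, so $\GL_n[[z]]$ acts transitively on this fibre. This gives the single orbit and the surjectivity. The kernel consists of the $g\in\GL_n[[z]]$ with $ug=u$. If $b=n$, then $u$ is an isomorphism modulo $z$, so $g\equiv1\pmod z$.
\end{proof}

\section{Noncommutative resolutions and their bases}\label{s:main}

\subsection{Tilting bundles and simple objects}\label{ss:tilting}
Put $\cE^\uk=f^*\cE_\uk$ and $\cA^\uk=f^*A_\uk$, and let $\mu$ denote the projections to $X_N$. Let $S\subset\bX_N$ be an affine open subset with a trivialization of $L_0/L$. By \eqref{eq:open}, $S$ is transversal. Over $S$ the map from $\tGr^\uk$ to $\tN_\uk$ is affine, so $\cE^\uk$ is a generator there. Flat base change gives $\mu_*\cHom(\cE^\uk,\cE^\uk)=\cA^\uk$, in degree zero. Thus $\cE^\uk$ is a relative tilting generator. The same reasoning applies to the generator $\cE^\uk\boxtimes(\cE^\ul)^*$ on $\St^{\uk,\ul}$. We obtain equivalences
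\[
D^\bG(\tGr^\uk)\cong D^\bG(\cA^\uk),\qquad D^\bG(\St^{\uk,\ul})\cong D^\bG(f^*R_{\uk,\ul}),
\]
which commute with $f^*$ and also hold non-equivariantly. These are the noncommutative resolutions of \cite{DK26}. The \emph{perversely-exotic} t-structures and bases are given by Lemma~\ref{lem:IC}, with $c=\dim\tGr^\uk$. Note that $K^\bG(\St^{\uk,\ul})=K^\bG(\tGr^\uk\times_\Gr\tGr^\ul)$.

\begin{prop}\label{prop:pull}
For both $\tN_\uk$ and $\St_{\uk,\ul}$, the functor $f^*$ kills $\IC(O,V)$ if $O$ has more than $n$ Jordan blocks. It takes the other simple objects to pairwise non-isomorphic simple objects. If $k_1=n$, every simple object is obtained.
\end{prop}

\begin{proof}
The first claim follows from Lemma~\ref{lem:orbits}, since the number of blocks can only grow on $\overline O$. Now let $O'$ be the nonempty preimage of $O$. As $f$ is smooth of constant relative dimension, $p(O')=p(O)$. By flat base change for stalks and local cohomology, $f^*$ preserves \eqref{eq:perv} and its strict form. The fibres of the two algebras at $x$ and $L$ are the same, and $\bG_L$ acts on them through its quotient $\dot G_x$. So $V$ stays simple for $\bG_L$, distinct $V$ stay distinct, and $f^*\IC(O,V)=\IC(O',V)$.

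Suppose that $k_1=n$. Every $x$ in the image of $\tN_\uk$ has corank at least $n$, so each relevant orbit has exactly $n$ blocks. The kernel $U$ of $\bG_L\to\dot G_x$ is then unipotent. If $V'$ is a simple $\bG_L$-equivariant module, $(V')^U$ is a nonzero submodule. Hence $U$ acts trivially, and $V'$ comes from $\dot G_x$.
\end{proof}

\subsection{Adding the coweight $\omega_n$}
Put $M=N+n$. The map $L\mapsto zL$ is a closed embedding $\bX_N\subset\bX_M$. It identifies $\tGr^\uk$ with $\tGr^{(n,\uk)}$, equivariantly, because a first step of size $n$ forces $L_1=zL_0$.

\begin{thm}\label{thm:shift}
Locally over $X_N$, each of the bundles $\cE^\uk$ and $\cE^{(n,\uk)}$ is a direct summand of a finite sum of copies of the other.
\end{thm}

\begin{proof}
We may assume $N\ge1$. We forget equivariance and work over an affine open $S\subset\bX_M$, so small that the tautological bundles of $\bX_M$ and $\bX_N$ are trivial on $S$ and $S\cap\bX_N$. These two varieties are transversal, for $\GL_M$ and $\GL_N$ respectively. Hence Theorem~\ref{thm:BM} applies to the parts
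\[
Y'\subset\tGr^{(1^M)}\qquad\text{and}\qquad Y\subset\tGr^{(1^N)}=\tGr^{(n,1^N)}
\]
lying over $S$.

Let $\pi_\star,\pi^\star$ be the functors attached to the composition $(n,1^N)$ of $M$. Write $\rho=(n-1,\dots,1,0,\dots,0)$ for its weight, $w_0\in S_n$ for its longest element, and $r=\ell(w_0)$. Their correspondence is the locus $L_n=zL_0$ in $Y'$. It equals $\Fl_n\times Y$, where $\Fl_n$ is the flag variety of $L_0/zL_0$. Thus
\begin{equation}\label{eq:cup}
\pi^\star\colon D(Y)\to D(Y'),\qquad\pi^\star\cF=e_*\bigl(\cO_{\Fl_n}(w_0\rho)\boxtimes\cF\bigr)[r].
\end{equation}

\emph{Step 1: reduction.} The correspondence for $(n,\uk)$ is the product of $\Fl_n$ with the one for $\uk$, and the twisting weights are concatenated. So $\pi_{(n,\uk)\star}=\pi_{\uk\star}\pi_\star$, which gives
\[
\cE^{(n,\uk)}=\pi_{\uk\star}\cE^{(n,1^N)},\qquad\text{while}\qquad\cE^\uk=\pi_{\uk\star}\cE^{(1^N)}.
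\]
It therefore suffices to treat $\uk=(1^N)$.

Let $\tau$ be the t-structure on $D(Y)$ defined by the tilting generator $\cE^{(n,1^N)}=\pi_\star\cE^{(1^M)}$. By adjunction, $\cF$ lies in $D_\tau^{\le0}$ or $D_\tau^{\ge0}$ exactly when $\pi^\star\cF$ lies in the corresponding half of the exotic t-structure on $D(Y')$. We will check the two axioms of Theorem~\ref{thm:BM}(b) for $\tau$. Then $\tau$ is exotic, so the two bundles are projective generators of the same heart, and the theorem follows.

\emph{Step 2: positive braids are right t-exact.} We have
\[
\pi^\star\theta_j\cong\theta_{n+j}\pi^\star\quad(1\le j\le N),\qquad \pi^\star T_j\cong T_{n+j}\pi^\star\quad(1\le j<N).
\]
The first is the projection formula. For the second, $\tGr^{(1^M)}$ and its correspondence $\Sigma_{n+j}$ are locally trivial fibrations over $\tGr^{(1^n)}$, with fibres $\tGr^{(1^N)}$ and $\Sigma_j$. Over $\Fl_n\subset\tGr^{(1^n)}$ they are products. So the claim follows from \eqref{eq:cup} by Tor-independent base change.

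In particular, $T_1,\dots,T_{N-1}$ are right t-exact for $\tau$. By \eqref{eq:rot},
\[
\pi^\star\sigma_N^{-1}\cong(T_{n+1}\cdots T_{M-1}\theta_M)^{-1}\pi^\star=\sigma_M^{-1}T_1\cdots T_n\,\pi^\star.
\]
The braid on the right is positive, so $\sigma_N^{-1}$ is right t-exact for $\tau$. Finally, $\sigma_N^N$ is tensor product with $\det(L_0/L_N)$, which is trivial on $Y$. Hence $\sigma_N\cong(\sigma_N^{-1})^{N-1}$ is right t-exact too.

\emph{Step 3: $\RG$ is t-exact.} On $\Fl_n$, the bundle $\cO(w_0\rho-\rho)$ is canonical and $\cO(w_0\rho+\rho)$ is trivial. So \eqref{eq:cup} gives
\begin{equation}\label{eq:gamma}
\RG(\theta_\rho^{-1}\pi^\star\cF)\cong\RG(\cF),\qquad\RG(\theta_\rho\pi^\star\cF)\cong\RG(\cF)[r].
\end{equation}
The weight $\rho$ is dominant for $\GL_M$. Thus $\theta_\rho$ is positive and its inverse is left t-exact. By the first formula, $\RG$ is left t-exact for $\tau$.

Next, $t_\rho s_j<t_\rho$ for $j<n$, so $\theta_\rho=bT_{w_0}$ with $b$ positive. For $j<n$, the object $\pi^\star\cF$ lies in the image of $\pi_j^\star$, as one sees from \eqref{eq:cup}. Lemma~\ref{lem:kernels}(b) then gives $T_{w_0}\pi^\star\cF\cong\pi^\star\cF[r]$. The second formula in \eqref{eq:gamma} becomes $\RG(\cF)\cong\RG(b\,\pi^\star\cF)$. So $\RG$ is right t-exact for $\tau$.
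\end{proof}

\begin{cor}\label{cor:shift}
The perversely-exotic bases of $K^\bG(\tGr^\uk)$ and $K^\bG(\tGr^\uk\times_\Gr\tGr^\ul)$ do not change when $\uk,\ul$ are replaced by $(n,\uk),(n,\ul)$.
\end{cor}

\begin{proof}
Each t-structure is defined by imposing \eqref{eq:perv} on $\mu_*\cHom(\cG,\cF)$, where $\cG$ is the generating bundle. The function $p$ is the same in both cases. The conditions are local on the base and pass to sums and summands. By Theorem~\ref{thm:shift}, we may thus use the bundles $\cE^\uk,\cE^\ul$ in both cases. This settles the case of $\tGr^\uk$.

The two Steinberg varieties have different derived structures, but the same classical truncation. Their dg-algebras now have the same $H^0$, namely the ordinary tensor product $\cA^\uk\otimes_{\cO}(\cA^\ul)^\op$. In both cases a coherent sheaf $\cF$ on the truncation goes to the class $\sum_j(-1)^j[R^j\mu_*\cHom(\cG,\cF)]$ of modules over this algebra. Corollary~\ref{cor:res} finishes the proof.
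\end{proof}

\subsection{The basis in Kazhdan--Lusztig terms}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Work with $\GL_{N+dn}$ and the compositions ${}'\uk,{}'\ul$, and put
\[
\Phi_d=f^*\circ\beta^{-1}.
\]
It respects products and module structures, by Proposition~\ref{prop:KL} and because $f^*$ commutes with tensor products of bimodules.

By Propositions~\ref{prop:KL} and~\ref{prop:pull}, $\Phi_d$ kills the $C_w$ for which $O_w$ has more than $n$ blocks. It takes the remaining $C_w$ to distinct elements of the perversely-exotic basis attached to ${}'\uk,{}'\ul$. If $d>0$, it reaches every element of that basis. So $\Phi_d$ descends to the cell quotients and satisfies (a). By Corollary~\ref{cor:shift}, applied $d$ times, this basis is the one attached to $\uk,\ul$. This proves (b).
\end{proof}

\begin{rem}\label{rem:p}
The t-structures of \cite{DK26} also exist in large positive characteristic, but (b) is a statement in characteristic zero. Indeed, for $\uk=(n)$ the variety is a point. The simple objects are then the irreducible $\GL_n$-modules, whereas the Kazhdan--Lusztig basis gives Weyl characters.

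Only Theorem~\ref{thm:Bez} and its consequences use characteristic zero. Propositions~\ref{prop:quot} and~\ref{prop:pull}, Theorem~\ref{thm:shift} and Corollary~\ref{cor:shift} hold in large characteristic with the same proofs. So Theorem~\ref{thm:main} holds there if its left sides are read as K-groups of the loci with at most $n$ Jordan blocks, with their bases of simple objects.
\end{rem}

\subsection{The basis in terms of the quantum group}
We end with the consequence for quantum groups. This deduction is the one in \cite[Sections 4.7--4.8]{DK26}, and the action was first constructed in \cite{CK18b}.

Let $\uk,\ul$ range over compositions of $N$ with $m\ge2$ parts. Zero parts are allowed and change nothing above, and $\tGr^\uk$ is empty if some part exceeds $n$. There is a homomorphism $\Theta\colon\dot U_v(\widehat\gl_m)\to\bigoplus_{\uk,\ul}{}^\uk\cH^\ul$ \cite{GV93,Lus99}. It sends each canonical basis element to a Kazhdan--Lusztig basis element or to zero \cite{SV00}. The basis of ${}^\uk\cH^\ul$ is indexed by periodic matrices with nonnegative entries, row sums $\uk$ and column sums $\ul$. The image of $\Theta$ is spanned by the elements whose matrix is \emph{aperiodic}, that is, has a zero on every diagonal other than the main one \cite{Lus99}.

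\begin{cor}
The homomorphism $\Phi_0\Theta$ makes $\bigoplus_\uk K^\bG(\tGr^\uk)$ a $\dot U_v(\widehat\gl_m)$-module. It sends each canonical basis element to a perversely-exotic basis element or to zero. Every element of the perversely-exotic basis of $K^\bG(\tGr^\uk\times_\Gr\tGr^\ul)$ is the image of a canonical basis element of $1_{(n,\uk,0)}\dot U_v(\widehat\gl_{m+2})1_{(n,\ul,0)}$.
\end{cor}

\begin{proof}
The first two claims follow from Theorem~\ref{thm:main} with $d=0$. A matrix with a zero row is aperiodic, so $\Theta$ maps onto ${}^{(n,\uk,0)}\cH^{(n,\ul,0)}$. Now apply Theorem~\ref{thm:main} with $d=1$.
\end{proof}

\end{document}
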